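# Markov representation and fast inference for isotropic Gaussian fields on graphs and their edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the isotropic Gaussian fields defined by the resistance metric on a graph with Euclidean edges are, to any relative accuracy, short sums of Markov fields. For every network, finite set of sites and completely monotone covariance function, polylogarithmically many Gaussian Markov fields, each multiplied by a fixed function, reproduce the variance of every linear combination of the field within a factor $1+\varepsilon$. As a consequence, simulation, kriging and likelihood evaluation take nearly linear time on every network, with or without a nugget, at a Kullback–Leibler error of $\varepsilon$ per edge. After a preprocessing step that does not depend on the covariance parameters, the error is $\varepsilon$ in the Loewner order. We also show that attaining the latter accuracy is enough to count triangles at almost all vertices of a sparse graph.

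## 1 Introduction

Two families of Gaussian models dominate spatial statistics on networks. Anderes, Møller and Rasmussen (2020) proved that every completely monotone function of the resistance metric is a covariance function on every graph with Euclidean edges. Their aim was likelihood inference for isotropic fields and the construction of log Gaussian Cox processes. The Whittle–Matérn fields of Bolin, Simas and Wallin (2024) give up isotropy and constant variance, and in return they can be Markov. On sufficiently general networks, isotropy and the first-order Markov property are incompatible (Bolin, Simas and Wallin, 2023).

The isotropic models have therefore remained expensive. Likelihood evaluation and prediction at $n$ sites rely on dense matrices, at a cost of $O(n^3)$ (Bolin and Simas, 2026). Alegría et al. (2024) simulate these fields by adding $N$ random cosines. Given the cosines, the covariance matrix has rank at most $2N$, so it cannot replace the true matrix in a likelihood unless $N\ge n/2$.

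This paper shows that the conflict between isotropy and sparsity disappears once a small relative error is allowed. Nothing is assumed about planarity, degrees, separators or volume growth. The main tool is a new inequality, Proposition 2, which compares the precision matrix of the exponential model with the graph Laplacian at every scale.

### 1.1 Networks, sites and Markov sums

Let $\mathcal G$ be a graph with Euclidean edges. Let $V$ consist of its vertices and finitely many further sites, and put $n=|V|\ge2$. Splitting the edges at the sites gives $m$ edges, with lengths $\ell_e$ and conductances $c_e=1/\ell_e$. Let $L$ be the Laplacian matrix of this electrical network. On $V$, the resistance metric $d_R$ is its effective resistance, and $d_R$ is at most the geodesic metric $d_G$ (Anderes et al., 2020, Propositions 2–4).

Let $C$ be a non-constant completely monotone function, possibly with a nugget added at $0$, and put
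$$K=\{C(d_R(x,y))\}_{x,y\in V}.$$
This covers the power exponential, Matérn, generalized Cauchy and Dagum models of Anderes et al. (2020). For $0<\varepsilon\le1/2$, fix
$$U\ge\max\Big\{4,\ m,\ \frac{\ell_{\max}}{\ell_{\min}},\ \frac{C(0)}{C(0)-C(\ell_{\min})},\ \frac1\varepsilon\Big\},\qquad \Lambda=\log U.$$
We write $\lesssim$ for inequalities up to absolute constants, $a$ for a large absolute constant that may vary, and $\tilde O$ for bounds up to powers of $\Lambda$. The notation $A\approx_\varepsilon B$ means $e^{-\varepsilon}B\preceq A\preceq e^\varepsilon B$.

A matrix is *SDDM* if it is symmetric, positive definite and diagonally dominant, with nonpositive off-diagonal entries.

**Definition 1.** A *Markov sum* is a matrix $\sum_{r=1}^N D_rA_r^{-1}D_r$ with each $D_r$ diagonal and each $A_r$ SDDM. Its *size* is the total number of nonzero entries of the $A_r$.

This is the covariance of $\sum_rD_rZ_r$, where the $Z_r$ are independent Gaussian Markov fields with precision matrices $A_r$.

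### 1.2 Summary of main results

**Theorem 1.** *There are $N\lesssim\Lambda^{11}\varepsilon^{-2}$ numbers $\lambda_r>0$ and diagonal matrices $D_r$ such that*
$$\sum_{r=1}^N D_r(L+\lambda_rI)^{-1}D_r\approx_\varepsilon K.$$

Thus the Markov fields are first-order conditional autoregressions on the network itself. The approximation holds for all linear combinations at once, from increments between neighbouring sites to averages over the whole network.

For the next theorem we count arithmetic operations, elementary functions and Gaussian draws. The function $C$ is supplied as the short exponential sum of Section 3.1.

**Theorem 2.** *A randomized algorithm computes, in $m(\Lambda/\varepsilon)^{O(1)}$ operations, a Markov sum $K^*$ for which the following hold with probability at least $1-1/U$.*

*(i) The two Kullback–Leibler divergences between $\mathcal N(0,K)$ and $\mathcal N(0,K^*)$ add up to at most $\varepsilon m$.*

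*(ii) Suppose the algorithm is also given the diagonal of $(L+\lambda I)^{-1}$ for $O(\Lambda/\varepsilon)$ values of $\lambda$, which depend only on $U$, $\varepsilon$ and $\ell_{\min}$. Then $K^*\approx_\varepsilon K$.*

*(iii) In both cases and for any $S\subseteq V$, each of these tasks takes $m(\Lambda/\varepsilon)^{O(1)}$ operations: drawing from $\mathcal N(0,K^*)$, multiplying by $K^*$, and solving a system in the principal submatrix $K^*_S$, all to relative accuracy $1/U$; and computing $\log\det K^*_S$ within $\varepsilon n$.*

Part (iii) gives kriging, conditional simulation and the Gaussian log-likelihood. Under (ii), the kriging predictor of any linear functional has true mean squared error at most $e^{2\varepsilon}$ times the optimal one.

The diagonals in (ii) are marginal variances of Markov fields, and they are computed once for all covariance parameters. Each costs as much as a sparse Cholesky factorization, which is $O(n^{3/2})$ on a planar network (Erisman and Tinney, 1975; Lipton, Rose and Tarjan, 1979).

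The proofs apply to any finite electrical network. They therefore also cover the Whittle–Matérn metrics of Bolin and Simas (2026), which become effective resistances when a ground vertex is added.

The last theorem explains why (ii) has an extra input.

**Theorem 3.** *From a simple graph with $n_0$ vertices and maximal degree $\Delta\ge2$, one can construct in linear time a network with $U=n_0^{O(1)}$ and the following property. For $C(t)=e^{-t/2}$ and any $K^*\approx_1K$, a single product of $K^*$ with a vector gives the exact number of triangles through each vertex, with $O(\Delta^{18})$ exceptions.*

We know of no nearly linear algorithm for this counting problem when, say, $\Delta=n_0^{0.01}$. Theorem 3 is thus evidence of a barrier, not an unconditional lower bound. We have not optimized the powers of $\Lambda$, and we make no claim about practical running times.

### 1.3 Outline of the paper

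Section 2 studies the precision matrix of the exponential model. Sections 3, 4 and 5 prove Theorems 1, 2 and 3. The proofs of Propositions 2 and 4 are in the Appendix.

## 2 The precision matrix of the exponential model

### 2.1 Notation and terminology

In this section $L$ is the Laplacian of any connected network on $V$, with effective resistance $R$, and $\bar c=\max_xL(x,x)$. The exponential of a matrix is taken entrywise, and $\circ$ is the entrywise product. We use the Schur product theorem without comment. We write $D_v$ for the diagonal matrix with diagonal $v$. For $\lambda>0$, put
$$\Gamma=\exp(-R/2),\qquad X=\Gamma^{-1},\qquad H_\lambda=(L+\lambda I)^{-1},\qquad B_\lambda=\Gamma\circ\exp(-H_\lambda).$$
The subscript $\lambda$ is dropped when it is fixed.

The matrix $H$ is the Green function of the random walk with generator $-L$, killed at rate $\lambda$. Hence $\pi_x=\lambda H(\cdot,x)$ is the law of the place where the walk from $x$ is killed. With $s_x=H(x,x)$ and $g=\delta_x-\delta_y$, the maximum principle gives
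$$0<H(x,y)\le s_x,\qquad \frac1{n\lambda}\le s_x\le\frac1\lambda,\qquad |s_x-s_y|\le g^THg\le R(x,y).\tag{1}$$
Convexity of the exponential function gives, for every positive function $\varphi$,
$$L\varphi\le\varphi\,L\log\varphi.\tag{2}$$

### 2.2 Sign structure

Fix $o\in V$ and let $V_o=V\setminus\{o\}$. The Green function killed at $o$ is $G(x,y)=\{R(x,o)+R(y,o)-R(x,y)\}/2$. Put $F=\exp(G)$ and $h=\Gamma(\cdot,o)$, so that $\Gamma=D_hFD_h$.

The sign of $X$ in the next result belongs to the theory of Hadamard functions of potentials (Dellacherie, Martínez and San Martín, 2009, 2014). We give a proof because we need the matrix $W$.

**Proposition 1.** *There is an entrywise nonnegative matrix $W$, indexed by $V_o$, such that for all functions $\varphi$ and all $x,z\in V_o$,*
$$(F^{-1}\varphi)(x)=\sum_{y\in V_o}W(x,y)(L\varphi)(y),\qquad \sum_{y\in V_o}F(z,y)W(y,z)\le1+R(o,z).\tag{3}$$
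*Moreover, $X(x,x)\le1+\bar c$ and $-(1+\bar c)\Gamma(x,y)\le X(x,y)\le0$ for all distinct $x,y\in V$.*

*Proof.* Let $L_o$ and $F'$ be the restrictions of $L$ and $F-\mathbf1\mathbf1^T$ to $V_o$. On $V_o$ we have $G=L_o^{-1}$. By (2), the off-diagonal entries of $L_oF'$ are nonpositive. With $c_o=L_o\mathbf1\ge0$, its column sums are $c_o^TF'\ge c_o^TG=\mathbf1^T$. Hence $W=(L_oF')^{-1}$ exists, is nonnegative, and has column sums at most $1$. Since $F'W=G$, the inequality in (3) follows.

If $F\alpha=\varphi$, then $F'\alpha|_{V_o}=\varphi|_{V_o}-\varphi(o)$, which gives the identity in (3). Taking $\varphi=\delta_o$ yields
$$F^{-1}(x,o)=-(Wc_o)(x)\le0,\qquad F^{-1}(o,o)=1+\mathbf1^TWc_o\le1+\bar c.$$
As $o$ is arbitrary and $h(o)=1$, this proves the sign of $X$ and the bound on its diagonal. Finally, $(X\Gamma)(x,y)=0$ implies $|X(x,y)|\le X(x,x)\Gamma(x,y)$. ∎

Since $Xh=\delta_o$, we have
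$$u^TXu=u(o)^2+\sum_{\{x,y\}}|X(x,y)|\,h(x)h(y)\Big(\frac{u(x)}{h(x)}-\frac{u(y)}{h(y)}\Big)^2.$$
So $X$ is a sum of positive semi-definite matrices, each supported on a $2\times2$ principal block. This gives $X\preceq2(1+\bar c)I$ and the following lemma.

**Lemma 1.** *If every $2\times2$ principal submatrix of $\Sigma_2-\Sigma_1$ is positive semi-definite, then $X\circ\Sigma_1\preceq X\circ\Sigma_2$. The same holds with any SDDM matrix in place of $X$.*

### 2.3 Comparison with the Laplacian

**Proposition 2.** *For every $\lambda>0$,*
$$X\circ B_\lambda\preceq\kappa\,(L+\lambda I),\qquad\text{where }\kappa=a\log^5\{n(2+\bar c)\}.$$

The proof is in Appendix A.1. Put $b_x=e^{-s_x/2}$ and $\sigma_{xy}^2=R(x,y)-g^THg\ge0$, and note that
$$B(x,y)=b_xb_y\,e^{-\sigma_{xy}^2/2}.\tag{4}$$

**Corollary 1.** *If $\mathrm{Deg}$ is the diagonal matrix of unweighted degrees, then $X\preceq a\kappa(L+\mathrm{Deg})$.*

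*Proof.* Take $\lambda=1$. By (4), $bb^T\preceq2B$ on every $2\times2$ block. Lemma 1 and Proposition 2 then give
$$u^TXu\le2\kappa\,(u/b)^T(L+I)(u/b).$$
By (1), $1\le1/b_x\le\sqrt e$. On an edge $xy$ we also have $|1/b_x-1/b_y|^2\lesssim\min\{1,R(x,y)\}^2\le1/c_{xy}$. Expanding the right side proves the claim. ∎

## 3 Markov representation

It suffices throughout to obtain errors $O(\varepsilon)$ and then rescale $\varepsilon$.

### 3.1 Reduction to exponential models

Normalize so that $\ell_{\min}=C(0)=1$. Then $1/U\le d_R(x,y)\le U^2$ for $x\ne y$. By Bernstein's theorem, $C(t)=\int e^{-\beta t}\mu(\mathrm d\beta)$ for a probability measure $\mu$ on $[0,\infty]$, where an atom at $\infty$ is a nugget.

The matrix $K_\beta=\exp(-\beta d_R)$ is the matrix $\Gamma$ of the network with conductances $c_e/(2\beta)$. Hence $K_\beta^{-1}\preceq2\{1+m/(2\beta)\}I$. Since $1-C(1)\ge1/U$, the measure $\mu$ gives mass at least $1/(2U)$ to $[1/(2U),\infty]$. Therefore $K\succeq I/(8U^3)$, and entrywise errors of size $U^{-a}$ are harmless.

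Move the mass of $\mu$ outside $[U^{-a},U^a]$ to the nearest endpoint, and cut this interval into $O(\Lambda)$ dyadic pieces. On $[\beta_0,2\beta_0]$, the Taylor polynomial of $\beta\mapsto e^{-\beta t}$ of degree $d-1$ about the midpoint has error at most
$$(\beta_0t/2)^de^{-\beta_0t}/d!\le2^{-d}.$$
On each piece, replace $\mu$ by a quadrature rule with positive weights and at most $d=\lceil a\Lambda\rceil$ nodes that is exact for degree $d-1$. We may thus assume that
$$K=\sum_{k=1}^J\mu_kK_{\beta_k},\qquad \sum_k\mu_k=1,\qquad J\lesssim\Lambda^2,\qquad U^{-a}\le\beta_k\le U^a.$$

For the rest of this section, fix $k$ and use the notation of Section 2 for the rescaled network. Then $\Gamma=K_{\beta_k}\succeq U^{-a}I$ and $\kappa\lesssim\Lambda^5$.

### 3.2 Construction of the multipliers

Let $P_\lambda=\lambda H_\lambda^2=-\lambda\,\mathrm dH_\lambda/\mathrm d\lambda$, where the square is a matrix square. Each entry of $H_\lambda$ decreases from $\infty$ to $0$, and $\int_0^\infty se^{-s}\mathrm ds=1$. Hence
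$$\Gamma=\int_0^\infty f(\lambda)\,\frac{\mathrm d\lambda}\lambda,\qquad f(\lambda)=B_\lambda\circ P_\lambda\circ H_\lambda.\tag{5}$$

Fix $\lambda$. Let $\phi\sim\mathcal N(0,L^+)$, let $w,w'$ be standard Gaussian vectors, and let $\theta$ be uniform on $[0,2\pi]$, all independent. Define, with products taken pointwise,
$$\psi=\lambda H\phi+\sqrt\lambda Hw,\qquad \chi=\sqrt2\cos(\psi+\theta),\qquad \eta=\sqrt\lambda Hw',\qquad \xi=\chi\eta,\qquad \zeta=b\,\xi.$$
On $\mathbf1^\perp$ the covariance of $\psi$ is $\lambda HL^+=L^+-H$. So $\operatorname{var}(\psi_x-\psi_y)=\sigma_{xy}^2$ and $\mathbb E\chi_x\chi_y=e^{-\sigma_{xy}^2/2}$. By (4), $B$ is the covariance of $b\chi$, and $B\circ P$ is that of $\zeta$. Therefore
$$\mathbb E\,D_\zeta HD_\zeta=f(\lambda).$$

The cosines are those of Alegría et al. (2024), applied only to the coarse part $\psi$ of the Gaussian free field. The fine scales are carried by the Markov field.

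**Lemma 2.** *There is a random variable $\Theta$ with $\mathbb P(\Theta>t)\lesssim n^2e^{-\sqrt t/a}$ such that $\xi\xi^T\preceq\Theta\operatorname{cov}(\xi)$ on every $2\times2$ principal block, and*
$$D_\zeta HD_\zeta\preceq4\kappa\Theta\,\Gamma.$$

*Proof.* Fix $x\ne y$ and put $\rho=e^{-\sigma_{xy}^2/2}$, so that $1-\rho\ge\min(1,\sigma_{xy}^2)/3$. The squared Mahalanobis norm of $(\chi_x,\chi_y)$ is
$$\frac{(\chi_x+\chi_y)^2}{2(1+\rho)}+\frac{(\chi_x-\chi_y)^2}{2(1-\rho)}\le16+3\frac{(\psi_x-\psi_y)^2}{\sigma_{xy}^2}.$$
That of $(\eta_x,\eta_y)$ is chi-squared with two degrees of freedom. Let $\Theta$ be the maximum over pairs of the product of these two norms. The tail bound and the first claim follow.

Next, $H_\lambda-H_{2\lambda}=\lambda H_\lambda H_{2\lambda}\succeq P_\lambda/2$. Hence
$$B_{2\lambda}=B_\lambda\circ\exp(H_\lambda-H_{2\lambda})\succeq\tfrac12B_\lambda\circ P_\lambda.$$
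Lemma 1 and Proposition 2 now give
$$D_\zeta XD_\zeta\preceq\Theta\,X\circ B_\lambda\circ P_\lambda\preceq2\Theta\,X\circ B_{2\lambda}\preceq4\kappa\Theta(L+\lambda I).$$
This says that $\|X^{1/2}D_\zeta H^{1/2}\|^2\le4\kappa\Theta$, which is the second claim. ∎

### 3.3 Proof of Theorem 1

If $\lambda\le\lambda'\le e^\varepsilon\lambda$, then
$$B_\lambda\preceq B_{\lambda'},\qquad P_\lambda\preceq e^\varepsilon P_{\lambda'},\qquad H_\lambda\preceq e^\varepsilon H_{\lambda'}.$$
Thus $f(\lambda)\preceq e^{2\varepsilon}f(\lambda')$. By (5), the sum $\varepsilon\sum_\lambda f(\lambda)$ over the grid $\{\lambda:2\beta_k\lambda\in e^{\varepsilon\mathbb Z}\}$ is $\approx_{2\varepsilon}\Gamma$.

The terms with $\lambda\notin[U^{-a},U^a]$ are positive semi-definite. By (1), their sum has diagonal entries bounded by a constant times
$$\int_0^{U^{-a}}se^{-s}\mathrm ds+\int_{U^a/(2n)}^\infty se^{-s}\mathrm ds.$$
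For large $a$ these terms are negligible, and $O(\Lambda/\varepsilon)$ grid points remain.

Put $\Theta_0=a\Lambda^2$. At each remaining grid point draw $N_0=\lceil a\kappa\Theta_0\Lambda/\varepsilon\rceil$ independent multipliers, and add up all the matrices $(\varepsilon/N_0)D_\zeta H_\lambda D_\zeta$.

Replace a term by zero when its $\Theta$ exceeds $\Theta_0$. By Lemma 2, with probability $1-U^{-a}$ this changes no term, and it changes the expected sum by at most $U^{-a}\Gamma$. Every term is now at most $\varepsilon^2\Gamma/(a\Lambda)$. The matrix Chernoff inequality (Tropp, 2012) shows that the sum is $\approx_{O(\varepsilon)}\Gamma$ with probability $1-U^{-a}$.

In terms of the original Laplacian, $H_\lambda=2\beta_k(L+2\beta_k\lambda I)^{-1}$. Summing over $k$ with weights $\mu_k$ gives a Markov sum $\tilde K\approx_{O(\varepsilon)}K$ of the required form. It has $N\lesssim J\Lambda N_0/\varepsilon\lesssim\Lambda^{11}\varepsilon^{-2}$ terms. ∎

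## 4 Simulation, kriging and likelihood

We use the following result of Durfee et al. (2017, Theorem 2.2 and Lemma 5.7), applied after adding a ground vertex.

**Approximate elimination.** *Given an SDDM matrix $A$ with $s$ nonzero entries, an index set $S$ and $\delta\le1/2$, one can compute in $\tilde O(s/\delta^2)$ operations, with probability $1-U^{-a}$, a factorization*
$$A\approx_\delta\Omega^T(A'\oplus\tilde A)\Omega.$$
*Here $\Omega$ is unit triangular and leaves the coordinates in $S$ unchanged, and $A'$ is diagonal. The matrix $\tilde A$ is SDDM, has $\tilde O(|S|/\delta^2)$ nonzero entries, and is $\approx_\delta$ the Schur complement of $A$ onto $S$.*

With $S=\emptyset$ and Richardson iteration, this solves systems in $A$ to accuracy $U^{-a}$ in $\tilde O(s)$ operations. It also samples from $\mathcal N(0,A^{-1})$: solve with a right side of covariance $A$, built from one Gaussian variable per edge and vertex. All matrices inverted below have entries and condition numbers bounded by powers of $U$, so we treat these solves as exact.

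### 4.1 A sparse upper bound for the precision matrix

The next result takes the place of a lower bound on the nugget.

**Proposition 3.** *In $\tilde O(m)$ operations one can construct an SDDM matrix $Q$ with $K^{-1}\preceq Q$ and $\operatorname{tr}(QK)=\tilde O(m)$.*

*Proof.* The function $\gamma(t)=\sum_k\mu_k\min(1,\beta_kt)$ is increasing and concave, and it dominates $1-C(t)$. For each $t>0$, some $k$ has $\mu_k\min(1,\beta_kt)\ge\gamma(t)/J$. Since $K\succeq\mu_kK_{\beta_k}$, Corollary 1 gives
$$K^{-1}\preceq\frac{a\kappa J}{\gamma(t)}\,(tL+\mathrm{Deg}).\tag{6}$$
Letting $t\to\infty$ shows that $\mathbf1^TK^{-1}\mathbf1\lesssim\kappa Jm$.

Put $t_j=2^{j-1}$ for $0\le j\le j^*$, where $j^*\lesssim\Lambda$ and $t_{j^*}\ge U^2$. Since $\sum_ec_e\ell_e=m$, region growing (Garg, Vazirani and Yannakakis, 1996) finds, in $\tilde O(m)$ operations, maps $p_j:V\to V$ with
$$d_G(x,p_j(x))\le t_j,\qquad \sum_{xy:\ p_j(x)\ne p_j(y)}c_{xy}\lesssim\Lambda m/t_j.$$
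We take $p_0$ to be the identity and $p_{j^*}\equiv o$.

For a function $u$, write $u_j(x)=u(p_j(x))$, so that $u=u(o)\mathbf1+\sum_{j\ge1}(u_{j-1}-u_j)$. Apply the Cauchy–Schwarz inequality, and use (6) with $t=t_j$ on the $j$th term. This bounds $u^TK^{-1}u$ by
$$a\kappa J\Lambda\Big[m\,u(o)^2+\sum_{j\ge1}\frac{t_j\big(u_{j-1}^TLu_{j-1}+u_j^TLu_j\big)+\sum_x\deg(x)\{u_{j-1}(x)-u_j(x)\}^2}{\gamma(t_j)}\Big].$$
This quadratic form defines an SDDM matrix $Q$.

The trace $\operatorname{tr}(QK)$ is the mean of the form at $u\sim\mathcal N(0,K)$, for which $\mathbb E\{u(x)-u(y)\}^2\le2\gamma(d_G(x,y))$. By concavity, an edge $e$ cut by $p_{j-1}$ or $p_j$ contributes to the $j$th summand at most a constant times
$$t_jc_e\,\gamma(\ell_e+2t_j)/\gamma(t_j)\le1+2t_jc_e.$$
The degree terms contribute $O(m)$. Each summand therefore has mean $O(\Lambda m)$. ∎

### 4.2 Proof of Theorem 2(i) and (ii)

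Apart from the factor $b$, each multiplier of Section 3.2 requires a bounded number of solves. The factors $b$ are determined by the diagonals of $(L+e^{j\varepsilon}I)^{-1}$ for $|j|\lesssim\Lambda/\varepsilon$. Given these, put $K^*=\tilde K+\varepsilon Q^{-1}$. Since $Q^{-1}\preceq K$, part (ii) follows.

For (i) we estimate the diagonals. Fix $k$, $\lambda$ and $\delta\le1/2$. Let $\hat s_x$ be the mean square at $x$ of $a\Lambda/\delta^2$ independent draws from $\mathcal N(0,H)$, and put $r=\hat s-s$. The difference $r_x-r_y$ is a centred average of products of a Gaussian difference and a Gaussian sum. By Bernstein's inequality, with probability $1-U^{-a}$ we have for all $x,y$
$$|r_x|\le\delta s_x,\qquad |r_x-r_y|\le\delta\sqrt{R(x,y)}\,(\sqrt{s_x}+\sqrt{s_y}).$$
Let $\hat b=e^{-\hat s/2}$ and $d=\hat b-b=b(e^{-r/2}-1)$. Using (1), we obtain $|d_x|\lesssim\delta s_xe^{-s_x/4}$, and
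$$|d_x-d_y|\lesssim\delta\sqrt{R(x,y)}\,(1+s_x)e^{-s_x/4}\qquad\text{if }R(x,y)\le1.$$

Let $Z\sim\mathcal N(0,H)$ be independent of $\xi$, and regard $d$ as fixed. The independent fields $\chi,\eta,Z$ have variances at most $1,s_x,s_x$, and each has increment variance at most $R(x,y)$. It follows that $d\xi Z$ has variance $O(\delta^2)$ and increment variance $O(\delta^2\min\{1,R(x,y)\})$. These are $O(\delta^2)$ times the corresponding quantities for $\Gamma$. Because $Q$ is SDDM,
$$\operatorname{tr}\{Q\operatorname{cov}(d\xi Z)\}\lesssim\delta^2\operatorname{tr}(Q\Gamma).$$
By Lemmas 1 and 2, every sampled multiplier with $\Theta\le\Theta_0$ satisfies
$$\operatorname{tr}(QD_{d\xi}HD_{d\xi})\lesssim\Theta_0\delta^2\operatorname{tr}(Q\Gamma).\tag{7}$$

Write $\tilde K=\Psi\Psi^T$, where $\Psi$ has the blocks $D_rA_r^{-1/2}$. Define $\hat\Psi$ by replacing each $b$ with $\hat b$. Summing (7) over all terms, with $\delta=\varepsilon^{3/2}\Lambda^{-a}$, gives
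$$\|Q^{1/2}(\hat\Psi-\Psi)\|_F^2\lesssim\Lambda^3\delta^2\operatorname{tr}(QK)\le\varepsilon^3m.$$

Put $K^*=\hat\Psi\hat\Psi^T+\varepsilon Q^{-1}$. We have $K^{-1}\preceq Q$ and $(K^*)^{-1}\preceq Q/\varepsilon$, so the triangle inequality gives
$$\|K^{-1/2}\hat\Psi\|_F\le e^{O(\varepsilon)}\sqrt n+O(\varepsilon\sqrt m),\qquad \|(K^*)^{-1/2}\Psi\|_F\le\sqrt n+O(\varepsilon\sqrt m).$$
As $n\le2m$, both $\operatorname{tr}(K^{-1}K^*)$ and $\operatorname{tr}\{(K^*)^{-1}K\}$ are at most $n+O(\varepsilon m)$. The sum of the two divergences is half the sum of these traces minus $n$. This proves (i). ∎

In both cases we have also shown that
$$K^*\succeq\varepsilon Q^{-1},\qquad \operatorname{tr}(QK^*)=\tilde O(m).\tag{8}$$

### 4.3 Proof of Theorem 2(iii)

Sampling and multiplication take one solve per term of $K^*$. The other two tasks use the following result, proved in Appendix A.2.

**Proposition 4.** *Let $\Sigma$ be a Markov sum with $N$ terms, and let $T$ have at most two nonzero entries in each row. Suppose that $T$ and each $A_r$ have at most $s$ nonzero entries, and that $\operatorname{tr}(T\Sigma T^T)\le\tau$. Then systems in $I+T\Sigma T^T$ can be solved in $\tilde O(N(s+\tau))$ operations, with probability $1-U^{-a}$.*

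Let $\tilde Q$ be a sparse matrix that is $\approx_{1/2}$ the Schur complement of $Q$ onto $S$. Then $\tilde Q\oplus0\preceq2Q$ and $\tilde Q^{-1}\preceq2(Q^{-1})_S$. By (8), the eigenvalues $\vartheta_i$ of $\tilde QK^*_S$ are at least $\varepsilon/2$ and have sum $\tilde O(m)$.

For $\sigma\ge\varepsilon^2$, write $\tilde Q/\sigma=T^TT$ with one row for each edge and each vertex. Then
$$(K^*_S+\sigma\tilde Q^{-1})^{-1}=T^T(I+TK^*_ST^T)^{-1}T,$$
and Proposition 4 applies with $\tau=\tilde O(m/\varepsilon^2)$. For $\sigma=\varepsilon^2$ the matrix inverted on the left lies between $K^*_S$ and $(1+2\varepsilon)K^*_S$. Richardson iteration therefore solves systems in $K^*_S$.

Finally, take $\sigma_1=\tilde O(m/\varepsilon)$ larger than $\max_i\vartheta_i/\varepsilon$. Then
$$\log\det K^*_S=|S|\log\sigma_1-\log\det\tilde Q-\int_{\varepsilon^2}^{\sigma_1}\sum_i\frac\sigma{\vartheta_i+\sigma}\,\frac{\mathrm d\sigma}\sigma+O(\varepsilon n).$$
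Approximate elimination with $\delta=\varepsilon$ gives $\log\det\tilde Q$ within $\varepsilon n$. The sum under the integral is monotone with values in $[0,n]$, so a Riemann sum with step $\varepsilon$ in $\log\sigma$ has error at most $\varepsilon n$.

Each value of that sum is the mean of $\sigma z^T(K^*_S+\sigma\tilde Q^{-1})^{-1}z$ for $z\sim\mathcal N(0,\tilde Q^{-1})$. This variable is a combination of $|S|$ independent $\chi_1^2$ variables with weights in $[0,1]$. Hence $(\Lambda/\varepsilon)^{O(1)}$ draws estimate its mean within $\varepsilon n/\Lambda$, which suffices. ∎

## 5 Restrictions on faster algorithms

The reduction below adapts an idea of Musco et al. (2018), who related triangle detection to highly accurate effective resistances. Here accuracy within a constant factor is enough.

*Proof of Theorem 3.* We may assume that $n_0$ is large. Let $A$ be the adjacency matrix, let $t_x$ be the number of triangles through $x$, and put $\delta=1/(20\Delta^3)$. Give each edge conductance $\delta$, and join a new vertex $o$ to each $x$ with conductance $1-\delta\deg(x)$. Splitting all edges at their midpoints produces a graph with Euclidean edges. We restrict $K$ and $K^*$ to $o$ and the original vertices.

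In the notation of Section 2.2, $G=(I-\delta A)^{-1}$. Hence
$$\big|G(x,x)-1-\delta^2\deg(x)-2\delta^3t_x\big|\le2\delta^4\Delta^3=\delta^3/10.$$
Also $K=hh^T+\Sigma$, where $h(x)=e^{-G(x,x)/2}\in[1/2,1]$. The matrix $\Sigma\succeq0$ vanishes in row $o$ and has norm at most $4$, because $F'\le2G$ entrywise.

Let $z=K^*\mathbf1$. Then $z^TK^{-1}z\lesssim\mathbf1^TK^*\mathbf1\lesssim n_0^2$. So $z=z(o)h+\Sigma^{1/2}w$ with $\|w\|\lesssim n_0$. Since $\mathbf1^Tz\gtrsim n_0^2$, we get $z(o)\gtrsim n_0$, and therefore
$$\|z/z(o)-h\|\lesssim1.$$
At all but $O(\delta^{-6})=O(\Delta^{18})$ vertices, $-2\log\{z(x)/z(o)\}$ is thus within $\delta^3/2$ of $G(x,x)$. This determines $t_x$. ∎

## Appendix A: Proofs

### A.1 Proof of Proposition 2

Fix $\lambda$ and put $Y=X\circ B$. The largest eigenvalue of $H^{1/2}YH^{1/2}$ is at most the spectral radius of $YH$. It therefore suffices to show that
$$\|YH(\cdot,v)\|_1\le\kappa\qquad\text{for all }v\in V.\tag{9}$$
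We first prove such a bound on sets of small diameter, and then show that the killed walk visits few of them. The use of entropy dissipation in Lemma 3 is related to its use for electrical flows by Gurel-Gurevich, Nachmias and Sachdeva (2026).

For $S\subseteq V$, let $Y_S=(\Gamma_S)^{-1}\circ B_S$, where $\Gamma_S$, $B_S$ and $H_S$ are principal submatrices.

**Lemma 3.** *We have $Y_S\mathbf1\ge0$. If $S$ has $R$-diameter at most $\Delta$ and $s_x\le\bar s$ on $S$, then for every $v\in S$,*
$$\big\|\big(Y_SH_S(\cdot,v)\big)_+\big\|_1\le2(1+\Delta)\{1+\log(1+n)+2\bar s\}.$$

*Proof.* The case $|S|=1$ is immediate. Otherwise, let $\bar L$ be the Schur complement of $L$ onto $S$. It is a Laplacian with the same effective resistances, so Proposition 1 applies to it. Write $\bar c_{zy}$ for its conductances.

Let $E_0$ and $E_\lambda$ be the nonnegative matrices that extend functions on $S$ harmonically for $L$ and for $L+\lambda I$. Then
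$$\Sigma:=H_S^{-1}-\bar L=\lambda E_0^TE_\lambda$$
is symmetric and entrywise nonnegative. Put $k=\Sigma\mathbf1=H_S^{-1}\mathbf1$ and $\nu_x=\Sigma H_S(\cdot,x)$. Then $\nu_x$ is a probability vector, and
$$\bar LH_S(\cdot,x)=\delta_x-\nu_x,\qquad \nu_x\le s_xk,\qquad k^TH_S(\cdot,v)=1,\qquad k^T\mathbf1\le n\lambda.\tag{10}$$
The last bound holds because a Schur complement minimizes the quadratic form over extensions.

We have $\bar L\{\log\Gamma_S(\cdot,x)-\log\Gamma_S(\cdot,z)\}=\delta_x-\delta_z$. With (10), this shows that $\log B_S(\cdot,x)$ differs from $\sum_z\nu_x(z)\log\Gamma_S(\cdot,z)$ by a constant. Jensen's inequality gives
$$\frac{B(y,x)}{B(x,x)}\le\sum_z\nu_x(z)\frac{\Gamma(y,z)}{\Gamma(x,z)},$$
with equality at $y=x$. Multiply by $(\Gamma_S)^{-1}(x,y)$, which is nonpositive for $y\ne x$, and sum over $y$. The result is $(Y_S\mathbf1)(x)\ge B(x,x)\nu_x(x)\ge0$.

Because $Y_S\mathbf1\ge0$, we may replace $H_S(\cdot,v)$ by $u=H_S(\cdot,v)+1/(n\lambda)$. Define
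$$q=u\,\bar L\log u-\bar Lu,$$
which is nonnegative by (2). By (10) and (1), $k^Tu\le2$ and
$$\sum_zq(z)=(\bar Lu)^T\log u=\log u(v)-\sum_z\nu_v(z)\log u(z)\le\log(1+n).$$

Fix $o\in S$, and let $G,F,W$ refer to $\bar L$. For $x\ne o$, put
$$\varphi_x(z)=u(z)\exp\{G(z,x)-H(z,x)\}.$$
The factors $h$ cancel in $Y_S$, so $(Y_Su)(x)=(F^{-1}\varphi_x)(x)$. For $z\ne o$, (2) and (10) give
$$(\bar L\varphi_x)(z)\le F(z,x)e^{-H(z,x)}\,(\bar Lu+q+u\nu_x)(z)\le F(z,x)\,\omega(z),$$
where $\omega=\delta_v+q+\bar s\,uk$. The vector $\omega$ is nonnegative and does not depend on $x$. By (3),
$$\sum_{x\ne o}(Y_Su)(x)_+\le\sum_{z\ne o}\omega(z)\sum_{x\ne o}F(z,x)W(x,z)\le(1+\Delta)\{1+\log(1+n)+2\bar s\}.$$
A second choice of $o$ covers the omitted point. ∎

**Lemma 4.** *Let $S_1,S_2,\dots$ be subsets of $V$ on which $s_x\le2\rho$, at mutual $R$-distance at least $8\rho$. From any starting point, the expected number of these sets visited by the killed walk is at most $1+2\log n$.*

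*Proof.* Let $x$ and $y$ lie in different sets, and put $g=\delta_x-\delta_y$. Let $\phi$ solve $L\phi=g$, normalized so that $0\le\phi\le R(x,y)$. Since $HL=I-\lambda H$,
$$4\rho\ge s_x+s_y\ge g^THg=R(x,y)-(\pi_x-\pi_y)^T\phi.$$
Hence $\pi_x$ and $\pi_y$ have total variation distance at least $1/2$.

Start the walk at $x\in S_i$. If it reaches another of the sets before being killed, first at $y$, put $\Pi=\pi_y$. Otherwise let $\Pi$ be the point mass where it is killed. Then $\mathbb E\Pi=\pi_x$. Writing $\operatorname{Ent}$ for Shannon entropy, Pinsker's inequality gives
$$\operatorname{Ent}(\pi_x)-\mathbb E\operatorname{Ent}(\Pi)=\mathbb E\,\mathrm{KL}(\Pi\,\|\,\pi_x)\ge\tfrac12\,\mathbb P_x(\text{the walk reaches another set}).$$
Iterate using the strong Markov property. Since entropy lies in $[0,\log n]$, the expected number of changes of set is at most $2\log n$. ∎

*Proof of (9).* Put $u=H(\cdot,v)$ and $\rho=20\log\{n(2+\bar c)\}$. Lemma 3 with $S=V$ gives $\mathbf1^TYu\ge0$, so $\|Yu\|_1\le2\|(Yu)_+\|_1$.

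Call $x$ *active* if $s_x\le\rho$. If $x$ is not active, Proposition 1 gives
$$(Yu)(x)\le X(x,x)B(x,x)u(x)\le(1+\bar c)s_xe^{-s_x}\le1/n.$$

We partition the active points into coloured clusters by the usual ball growing (Linial and Saks, 1993). Around a remaining point, increase the radius in steps of $10\rho$ until one more step would at most double the number of remaining points in the ball. Make this ball a cluster, and defer the next shell to later colours. Each colour uses up at least half of the points available to it. So there are at most $1+\log_2n$ colours, the clusters $C_i$ have radius at most $10\rho\log_2n$, and clusters of one colour are more than $10\rho$ apart.

Let $S_i$ be the $\rho$-neighbourhood of $C_i$ in $V$. It has diameter $O(\rho^2)$, and $s_x\le2\rho$ on it by (1). Applying Lemma 4 to each colour gives
$$\sum_i\mathbb P_v(\text{the killed walk visits }S_i)\lesssim\rho^2.\tag{11}$$

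Fix $x\in C_i$, write $S=S_i$, and put $\varphi=B(\cdot,x)u$. Then $\varphi\ge0$, and $\varphi\le2\rho$ on $S$. Dropping nonpositive terms,
$$(Yu)(x)=(X\varphi)(x)\le\sum_{y\in S}X(x,y)\varphi(y).$$
Block inversion gives
$$X_{SS}-(\Gamma_S)^{-1}=X_{SS^c}(X_{S^cS^c})^{-1}X_{S^cS}.$$
The middle factor is a conditional covariance matrix, so its entries are at most $1$ in absolute value. By Proposition 1, the entries in row $x$ of the product are at most $n^2(1+\bar c)^2e^{-\rho/2}$ in absolute value. Therefore
$$(Yu)(x)\le(Y_Su|_S)(x)+2\rho n^3(1+\bar c)^2e^{-\rho/2}\le(Y_Su|_S)(x)+1/n.$$

Decomposing the walk from $v$ at its first visit to $S$ gives $u|_S=\sum_{v'\in S}p(v')H_S(\cdot,v')$. Here $p\ge0$, and its total mass is the probability of that visit. Lemma 3 with $\Delta=O(\rho^2)$ and $\bar s=2\rho$, together with (11), now yields
$$\|(Yu)_+\|_1\le1+O(\rho^3)\sum_i\mathbb P_v(\text{the killed walk visits }S_i)\lesssim\rho^5.$$
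This proves (9), and hence Proposition 2. ∎

### A.2 Proof of Proposition 4

We follow the recursive preconditioning scheme of Spielman and Teng (2014) and Koutis, Miller and Peng (2014). Put
$$\mathbf A=\bigoplus_rA_r,\qquad \Xi=T[D_1\ \cdots\ D_N],\qquad M=\mathbf A+\Xi^T\Xi.$$
Since $(I+T\Sigma T^T)^{-1}=I-\Xi M^{-1}\Xi^T$, Richardson iteration reduces the problem to building a symmetric linear operator $\approx_{1/2}M^{-1}$. Let $\tau_i$ be the diagonal entries of $\Xi\mathbf A^{-1}\Xi^T$, which have sum at most $\tau$. Let $k$ be a large absolute constant.

If $\tau\le k$, then $\mathbf A\preceq M\preceq(1+k)\mathbf A$. Chebyshev iteration, preconditioned by an approximate factorization of $\mathbf A$, gives the operator.

Suppose $\tau>k$. Compute estimates $\hat\tau_i$ within a factor $2$ of $\tau_i$ from $O(\Lambda)$ draws of $\mathcal N(0,\mathbf A^{-1})$. Keep row $i$ of $\Xi$ with probability $p_i=\min(1,a\Lambda\hat\tau_i/k)$, and multiply it by $p_i^{-1/2}$. Call the result $\tilde\Xi$. By the scalar and matrix Chernoff inequalities, with probability $1-U^{-a}$ it has $O(\Lambda\tau/k)$ rows and satisfies
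$$\operatorname{tr}(\tilde\Xi\mathbf A^{-1}\tilde\Xi^T)\lesssim\tau,\qquad k\mathbf A+\tilde\Xi^T\tilde\Xi\approx_{1/2}k\mathbf A+\Xi^T\Xi.$$

The retained rows involve a set $S'$ of $O(\Lambda\tau/k)$ points. Apply approximate elimination onto $S'$ to each $A_r$, with $\delta=1/2$, and take direct sums. The triangular factors leave the coordinates in $S'$ unchanged, so
$$k\mathbf A+\tilde\Xi^T\tilde\Xi\approx_{1/2}k\,\Omega^T(\mathbf A'\oplus M')\Omega,\qquad M'=\tilde{\mathbf A}+\tilde\Xi^T\tilde\Xi/k.$$
The matrix $M'$ has the same form as $M$, with parameters $\tau'=a\tau/k$ and $s'=\tilde O(\tau')$.

We have $M\preceq k\mathbf A+\Xi^T\Xi\preceq kM$. An operator for $M'$ therefore gives a preconditioner for $M$ with condition number $O(k)$, and $O(\sqrt k)$ Chebyshev steps give the operator for $M$. The cost of applying it satisfies
$$\mathrm{cost}(s,\tau)\le a\sqrt k\,\big\{\tilde O(Ns)+\mathrm{cost}(s',a\tau/k)\big\},$$
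where $a$ does not depend on $k$. For $k\ge4a^4$, the resulting bounds for successive levels decrease geometrically. The total is $\tilde O(N(s+\tau))$. The sampling and the factorizations are done once at each of the $O(\Lambda)$ levels, within the same bound. ∎
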